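\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\renewcommand\O{\mathcal O}
\newcommand\M{\mathfrak M}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Hilb{\operatorname{Hilb}}
\newcommand\Quot{\operatorname{Quot}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Li{\operatorname{Li}_2}
\newcommand\dt{\overline{\operatorname{DT}}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\title{D0-D6 states, flags and GW invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stoppa's correspondence between the Donaldson-Thomas invariants of D0-D6 sheaves on a Calabi-Yau threefold and the genus zero Gromov-Witten invariants of orbifold blowups of weighted projective planes. The proof covers every rank and every Euler characteristic, and corrects the weights and an exponent in the original formula. A count of flags shows that, in the Hall algebra, the stack of all D0-D6 sheaves is the $q$-exponential of the Hilbert scheme of points. This identity replaces the tilted category, the wall-crossing formula, the invariants of zero-dimensional sheaves and Joyce's no-poles theorem.
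\end{abstract}
\maketitle

\section{Introduction}

\subsection{The correspondence}
Fix a smooth complex projective threefold $X$ with $K_X\cong\O_X$ and $H^1(\O_X)=0$, and write $\chi$ for its Euler characteristic. A \emph{D0-D6 sheaf} is a torsion free coherent sheaf on $X$ which is trivial off a finite set. If its Chern character is $(r,0,0,-a)$, we say that it has \emph{class} $(a,r)$ and \emph{slope} $a/r$. It is \emph{semistable} if no nonzero D0-D6 subsheaf has smaller slope. This is the stability used in \cite{stoppa} and in \cite[Section 2.3]{toda}. The semistable sheaves are counted by Joyce-Song invariants $\dt(a,r)\in\Q$, whose definition we recall in Section \ref{hall}. The BPS numbers $\Omega(a,r)$ are defined by
\[
\dt(a,r)=\sum_{m\mid(a,r)}\frac1{m^2}\,\Omega\Big(\frac am,\frac rm\Big).
\]

Let $M(x)=\prod_{j\ge1}(1-x^j)^{-j}$ be the MacMahon function, and choose a factorisation
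\begin{equation}\label{fact}
M(x)^\chi=\prod_i\big(1+s_ix^{j_i}\big),\qquad s_i\in\Q,\quad j_i\ge1,
\end{equation}
in which each exponent occurs finitely often. A \emph{graded partition} is a sequence $P=(p_i)$ of integers $p_i\ge0$, almost all zero, with $j_i\mid p_i$. Put
\[
|P|=\sum_ip_i,\qquad s^P=\prod_is_i^{p_i/j_i}.
\]
For coprime $a,r\ge1$ and $|P|=ha$, Gross, Pandharipande and Siebert \cite{gps} define an invariant $N[P]\in\Q$. It counts rational curves, with a tangency of order $h$, in a blowup of $\PP(a,r,1)$. The blowup has an orbifold centre of order $j_i$ for each factor of \eqref{fact}, and one further ordinary centre; see Section \ref{GW_sect}.

\begin{thm}\label{main}
For all coprime $a,r\ge1$ we have, in $\Q[[x,y]]$,
\begin{multline}\label{GW}
\prod_{h\ge1}\exp\Big(\sum_{|P|=ha}h\,N[P]\,s^P(-1)^{hr}x^{ha}y^{hr}\Big)\\
=\prod_{h\ge1}\big(1-(-1)^{h^2ar}x^{ha}y^{hr}\big)^{h\,\Omega(ha,hr)}.
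\end{multline}
\end{thm}

This is the D0-D6/GW correspondence of Stoppa \cite{stoppa}, an analogue of the correspondence for Kronecker quivers in \cite{gp}. His orbifolds are those with $j|\chi|$ centres of order $j$ for each $j$. They arise from \eqref{fact} for either sign of $\chi$. If $\chi\le0$, take every $s_i=-1$. If $\chi>0$, take $s_i=c_{j_i}$, where the numbers $c_1=1$, $c_2=\frac32$, $c_3=1,\dots$ are determined recursively by $M(x)=\prod_j(1+c_jx^j)^j$.

\begin{rmk}
The formula in the December 2009 version of \cite{stoppa} has $(-1)^{ha}$ in place of $s^P$, has $\Omega$ in place of $h\Omega$, and asks for $j\chi$ centres of order $j$. These are slips made in specialising the result of \cite{gps}. They have to be corrected, since the printed formula fails already in rank one. The appendix gives the details.
\end{rmk}

\subsection{The Kontsevich-Soibelman identity}
Given a power series $f$ in $x^ay^r$ with constant term $1$, define an automorphism of $\Q[[x,y]]$ by
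\[
\theta_{(a,r),f}(x)=f^{-r}x,\qquad\theta_{(a,r),f}(y)=f^ay.
\]
For $f=(1-(-1)^{ar}x^ay^r)^\Omega$ we denote it by $T_{a,r}^\Omega$. These maps are composed as ring automorphisms, and in an ordered product $\prod^\to$ the slope $a/r$ increases from left to right. Put $S=\prod_{a\ge1}T_{a,0}^{-\chi}$, so that
\[
S(x)=x,\qquad S(y)=M(x)^\chi y.
\]
The substance of Theorem \ref{main} is the following identity, predicted in \cite[Section 6.5]{ks}. It holds exactly as stated in \cite{stoppa}.

\begin{thm}\label{KS}
$\displaystyle S\,T_{0,1}\,S^{-1}=\prod^\to_{a\ge0,\ r\ge1}T_{a,r}^{\Omega(a,r)}$.
\end{thm}

\subsection{Comparison with earlier proofs}
Stoppa obtains Theorem \ref{KS} for $r\le3$, and outlines the general case, by evaluating the sums over trees in the Joyce-Song wall-crossing formula. Toda \cite{toda} computes rank two in the same way. Nagao \cite{nagao} uses that formula to compare the invariants with those of a quiver, and deduces that all $\Omega(a,r)$ are integers. Integrality is a separate statement from Theorem \ref{main}, and we neither use it nor reprove it.

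The sums over trees can be avoided by crossing the wall inside the Hall algebra, as in \cite{br2,br3,nagao2,toda2}. This is the simplest earlier route to Theorem \ref{KS} that we know. One constructs the tilted category generated by $\O_X$ and the shifted skyscraper sheaves, together with its moduli stack and its Behrend function identities. One compares the Harder-Narasimhan factorisations for two stability conditions. One needs Joyce's difficult no-poles theorem \cite[Theorem 8.7]{joy3} in order to integrate the result. Finally one inserts the invariants of zero-dimensional sheaves, which are derived from the rank one formula through the theory of Joyce-Song pairs \cite[Section 6.3]{js}.

Our proof uses only torsion free sheaves and one stability condition. Filtering a D0-D6 sheaf of rank $r$ with ideal sheaves as quotients amounts to choosing a complete flag in $\C^r$. So if $\delta_r$ is the Hall algebra class of all D0-D6 sheaves of rank $r$, then
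\[
\delta_1^{\,r}=[\text{flag variety of }\C^r]\cdot\delta_r.
\]
This gives $\log\sum_r\delta_r$ in closed form. Both the absence of poles and the left hand side of Theorem \ref{KS} can be read off from that form.

Besides the construction of the Hall algebra we quote three results, all of which the earlier proofs also need. They are the Behrend function identities for coherent sheaves, \eqref{B1} and \eqref{B2}; the rank one formula \eqref{rank1}; and the commutator formula of \cite{gps}, Theorem \ref{GPS} below. The last is applied as in \cite{stoppa}, so the simplification is all on the side of sheaves.

Several ideas are borrowed. The motivic Hall algebra is Joyce's \cite{joy2}, the Harder-Narasimhan identity goes back to Reineke \cite{rein}, and Lemma \ref{poisson} and its proof are due to Joyce-Song and Bridgeland. For copies of a single rigid simple object the count of flags is the classical divided power relation \cite{ringel}. It is also known that the virtual generating series of Quot schemes of points factor into $r$ rank one series, numerically \cite{ber} and motivically \cite{crr}. What we have not found elsewhere is the divided power relation for the whole Hilbert scheme inside the Hall algebra, and its use in place of wall-crossing and the no-poles theorem.

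\subsection{Plan of the paper}
Section \ref{KS_sect} restates Theorem \ref{KS} in terms of Hamiltonians, and Section \ref{JS_sect} proves it. Section \ref{GW_sect} deduces Theorem \ref{main}. The appendix contains checks in low rank.

\section{The Kontsevich-Soibelman side}\label{KS_sect}

Give $\Q[[x,y]]$ the Poisson bracket
\[
\{x^{a_1}y^{r_1},x^{a_2}y^{r_2}\}=(r_1a_2-a_1r_2)\,x^{a_1+a_2}y^{r_1+r_2}.
\]
For a series $D$ the derivation $\{D,\cdot\,\}$ raises total degree, so it exponentiates to an automorphism $\Phi_D$. Suppose that $D$ is a series in $z=x^ay^r$. Then $\{D,x\}=rzD'(z)x$, $\{D,y\}=-azD'(z)y$ and $\{D,z\}=0$, whence
\begin{equation}\label{flow}
\Phi_D=\theta_{(a,r),f},\qquad\log f=-zD'(z).
\end{equation}
In particular $T_{a,r}^\Omega=\Phi_D$ for $D=\Omega\Li((-1)^{ar}x^ay^r)$, where $\Li(z)=\sum_{n\ge1}z^n/n^2$.

For a rational number $\mu\ge0$ put
\begin{equation}\label{Dmu}
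D_\mu=\sum_{a/r=\mu}(-1)^{ar}\,\dt(a,r)\,x^ay^r=\sum_{a/r=\mu}\Omega(a,r)\Li\big((-1)^{ar}x^ay^r\big).
\end{equation}
The second equality is the definition of $\Omega$, because $m^2\equiv m\pmod2$. The summands Poisson commute, so $\Phi_{D_\mu}=\prod_{a/r=\mu}T_{a,r}^{\Omega(a,r)}$. Moreover $S$ preserves the bracket, so $S\Phi_DS^{-1}=\Phi_{S(D)}$. Taking $D=\Li(y)$, we see that Theorem \ref{KS} is the identity
\begin{equation}\label{goal}
\Phi_{\Li(M(x)^\chi y)}=\prod^\to_{\mu\ge0}\Phi_{D_\mu}.
\end{equation}

\section{The Joyce-Song side}\label{JS_sect}

\subsection{Subsheaves and subspaces}

\begin{lem}\label{sheaves}
Let $F$ be a D0-D6 sheaf of class $(a,r)$, and let $V=H^0(F^{\vee\vee})$.
\begin{enumerate}
\item $F$ is a subsheaf of colength $a$ in $F^{\vee\vee}=V\otimes\O_X$. The D0-D6 sheaves of class $(a,r)$ form an open substack
\[
\M_{a,r}=[\Quot(\O_X^{\oplus r},a)/\GL_r]
\]
of the stack of coherent sheaves.
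\item An extension of D0-D6 sheaves is a D0-D6 sheaf.
\item The rule $W\mapsto F_W=F\cap(W\otimes\O_X)$ is a bijection from the subspaces of $V$ to the subsheaves $F'\subset F$ for which $F'$ and $F/F'$ are both D0-D6.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U\subset X$ be the complement of a finite set, chosen so that the given D0-D6 sheaves are trivial on $U$. Since $\O_X$ has depth $3$ at closed points, $H^0(\O_U)=\C$ and $H^1(\O_U)=H^1(\O_X)=0$.

(1) A reflexive sheaf is determined by its restriction to $U$, which gives the first claim. By Serre duality $\Ext^1(F,\O_X)$ is dual to $H^2(F)=V\otimes H^2(\O_X)=0$. Hence in a flat family through $F$ the inclusion $F\subset\O_X^{\oplus r}$ extends to nearby fibres, where it is still injective with cokernel of length $a$. The same vanishing shows that the spaces $\Hom(F,\O_X)=V^*$ form a vector bundle on the stack. Its frame bundle is the Quot scheme.

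(2) The extension is torsion free, and it splits over $U$.

(3) The sheaves $F_W$ and $F/F_W$ have finite colength in $W\otimes\O_X$ and $(V/W)\otimes\O_X$, so both are D0-D6. Conversely, the inclusion $F'|_U\subset V\otimes\O_U$ is a constant matrix, so $F'|_U=W\otimes\O_U$ for a unique $W$. The subsheaves $F'$ and $F_W$ agree on $U$ and have torsion free quotients, so they are equal.
\end{proof}

Every D0-D6 subsheaf of $F$ has finite colength in some $F_W$, so semistability can be tested on the $F_W$. The class of $F_W$ is $(a_W,\dim W)$, where $a_W$ is the length of the subsheaf of $(V\otimes\O_X)/F$ generated by $W$. This length is lower semicontinuous and Grassmannians are proper, so the semistable locus $\M^{ss}_{a,r}$ is open. Also $a_{W+W'}+a_{W\cap W'}\le a_W+a_{W'}$, so among the $F_W$ of least slope there is one that contains all the others. The usual induction now gives every $F$ a unique Harder-Narasimhan filtration, whose successive quotients are semistable D0-D6 sheaves of strictly increasing slope.

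\subsection{The Hall algebra and the invariants}\label{hall}
Let $\M$ be the stack of all D0-D6 sheaves, including zero. Let $H$ be its motivic Hall algebra over $\Q$, completed with respect to the grading by $(a,r)$; see \cite{br1}. Each graded piece is spanned by classes $[Y\to\M]$, where $Y$ is a stack of finite type with affine stabilisers. These classes are additive over stratifications, unchanged by morphisms which are equivalences on $\C$-points, and multiplicative in Zariski fibrations. The product $u*v$ parametrises exact sequences $0\to F_1\to F\to F_2\to0$ with $F_1$ from $u$ and $F_2$ from $v$, and maps such a sequence to $F$.

Write $q$ for the class of the affine line, and $[n]=1+q+\dots+q^{n-1}$ for that of $\PP^{n-1}$. The scalars $q$, $1-q$ and $[n]$ are invertible in $H$. Put
\[
\delta_r=\sum_a[\M_{a,r}\subset\M],\qquad\delta=\sum_{r\ge0}\delta_r,\qquad
\delta^\mu=1+\sum_{a/r=\mu}[\M^{ss}_{a,r}\subset\M].
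\]
Existence and uniqueness of Harder-Narasimhan filtrations say that
\begin{equation}\label{HN}
\delta=\prod^\to_{\mu\ge0}\delta^\mu.
\end{equation}

Call an element of $H$ \emph{regular} if each graded piece is a sum of terms $c(q)[Y\to\M_{a,r}]$, with $Y$ a scheme and $c\in\Q[q^{\pm1},[2]^{-1},[3]^{-1},\dots]$. Let $\nu$ be the Behrend function of $\M$, and write $\int_Y\nu$ for the Euler characteristic of $Y$ weighted by the pullback of $\nu$. Define a linear map from regular elements to $\Q[[x,y]]$ by
\[
I\big(c(q)[Y\to\M_{a,r}]\big)=(-1)^{ar}\,c(1)\Big(\int_Y\nu\Big)x^ay^r.
\]
This is well defined. Indeed the $\nu$-weighted virtual Poincar\'e function is defined on every graded piece of $H$, with values in $\Q(t)$ and $q\mapsto t^2$, and $c(1)\int_Y\nu$ is its value at $t=-1$.

The invariants $\dt(a,r)$, collected in the series \eqref{Dmu}, are defined by
\begin{equation}\label{def}
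D_\mu=I(\eta^\mu),\qquad\text{where}\quad\eta^\mu=(1-q)\log\delta^\mu.
\end{equation}
This is \cite[Definition 5.15]{js} in the form used in \cite[Section 6]{br2}. Regularity of $\eta^\mu$ is normally supplied by the no-poles theorem. We do not assume it, and will prove it in Section \ref{end}.

We need two facts about $\nu$, both from \cite[Theorem 5.11]{js}. For sheaves $F_1,F_2$ of classes $(a_1,r_1),(a_2,r_2)$, let $k_{ij}$ and $e_{ij}$ be the dimensions of $\Hom(F_i,F_j)$ and $\Ext^1(F_i,F_j)$. By Serre duality and Riemann-Roch their Euler form is
\begin{equation}\label{RR}
k_{21}-e_{21}+e_{12}-k_{12}=r_1a_2-a_1r_2.
\end{equation}
The two facts are
\begin{gather}
\nu(F_1\oplus F_2)=(-1)^{r_1a_2-a_1r_2}\,\nu(F_1)\,\nu(F_2),\label{B1}\\
\int_{\PP\Ext^1(F_2,F_1)}\nu-\int_{\PP\Ext^1(F_1,F_2)}\nu=(e_{21}-e_{12})\,\nu(F_1\oplus F_2),\label{B2}
\end{gather}
where $\nu$ is evaluated on the middle term of an extension. They give the next lemma, which is \cite[Theorems 5.1 and 5.2]{br1}. We include the proof because it is short and fixes the signs.

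\begin{lem}\label{poisson}
If $u$ and $v$ are regular, then so are $u*v$ and
\[
\{u,v\}=\frac{u*v-v*u}{1-q}.
\]
Moreover $I(u*v)=I(u)I(v)$ and $I\{u,v\}=\{I(u),I(v)\}$.
\end{lem}

\begin{proof}
We may take $u=[Y_1\to\M_{a_1,r_1}]$ and $v=[Y_2\to\M_{a_2,r_2}]$, with $Y_1,Y_2$ schemes. Stratify $Y_1\times Y_2$ so that on each stratum $\Sigma$ the groups $\Hom$ and $\Ext^1$, in both directions, form trivial vector bundles. Map $\Sigma$ to $\M$ by the direct sum. Let $\PP_{ij}$ be the projectivisation of the bundle $\Ext^1(F_i,F_j)$ on $\Sigma$, mapped to $\M$ by the universal extension.

The stack of extensions of $F_2$ by $F_1$ is $[\Ext^1(F_2,F_1)/\Hom(F_2,F_1)]$. Separating the split extensions from the others, we find that $\Sigma$ contributes
\[
q^{-k_{21}}\big([\Sigma]+(q-1)[\PP_{21}]\big)
\]
to $u*v$. It therefore contributes
\[
\frac{q^{-k_{21}}-q^{-k_{12}}}{1-q}\,[\Sigma]-q^{-k_{21}}[\PP_{21}]+q^{-k_{12}}[\PP_{12}]
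\]
to $\{u,v\}$. Both expressions are regular. The map $I$ sends the first to $I[\Sigma]$. By \eqref{B2} and \eqref{RR} it sends the second to
\[
(k_{21}-k_{12}-e_{21}+e_{12})\,I[\Sigma]=(r_1a_2-a_1r_2)\,I[\Sigma].
\]
Finally $\sum_\Sigma I[\Sigma]=I(u)I(v)$ by \eqref{B1}, whose sign is absorbed by the factor $(-1)^{ar}$ in the definition of $I$.
\end{proof}

\subsection{Rank one}
Since $\M_{a,1}=[\Hilb^a(X)/\C^*]$, the element
\[
\xi=(1-q)\,\delta_1=-\sum_{a\ge0}[\Hilb^a(X)\to\M]
\]
is regular. The map $\Hilb^a(X)\to\M$ is smooth of relative dimension one, so it pulls $\nu$ back to $-\nu_{\Hilb}$. The rank one formula of \cite{bf} (see also \cite{lp,li}) states that $\sum_ax^a\int_{\Hilb^a(X)}\nu_{\Hilb}=M(-x)^\chi$. In our notation,
\begin{equation}\label{rank1}
I(\xi)=M(x)^\chi\,y.
\end{equation}

\subsection{Higher rank}
The next lemma is the main step of the proof.

\begin{lem}\label{flags}
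For $r\ge1$ we have $\delta_1*\delta_{r-1}=[r]\,\delta_r$. Consequently
\begin{equation}\label{dilog}
(1-q)\log\delta=\sum_{n\ge1}\frac{\xi^n}{n\,[n]}.
\end{equation}
\end{lem}

\begin{proof}
Fix $a$ and let $Q=\Quot(\O_X^{\oplus r},a)$. Pull the stack defining $\delta_1*\delta_{r-1}$ back along the $\GL_r$-bundle $Q\to\M_{a,r}$. The result is the scheme $E$ of chains $F'\subset F\subset\O_X^{\oplus r}$, where $F\in Q$ and $F'$, $F/F'$ are D0-D6 of ranks $1$, $r-1$. By Lemma \ref{sheaves}(3), the rule $(F,W)\mapsto(F_W\subset F)$ is a bijection from the points of $Q\times\PP^{r-1}$ to those of $E$.

Stratify $Q\times\PP^{r-1}$ so that the cokernel of $W\otimes\O_X\to\O_X^{\oplus r}/F$ is flat on each stratum. Then $F_W$ and $F/F_W$ form flat families, so the bijection is a morphism on each stratum. Hence $[E\to\M]=[r]\,[Q\to\M]$. Since $\GL_r$-bundles are Zariski fibrations, dividing by the class of $\GL_r$ proves the first claim.

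By induction $\delta_r=\delta_1^{\,r}/([1][2]\cdots[r])$, and so
\[
\delta=\sum_{r\ge0}\frac{\xi^r}{(1-q)(1-q^2)\cdots(1-q^r)}=\exp\Big(\sum_{n\ge1}\frac{\xi^n}{n(1-q^n)}\Big).
\]
The second equality is Euler's: as power series in one variable, both sides are the unique solution of $g(q\xi)=(1-\xi)g(\xi)$ with $g(0)=1$. Taking logarithms gives \eqref{dilog}.
\end{proof}

Put $\eta=(1-q)\log\delta$. By \eqref{dilog}, Lemma \ref{poisson} and \eqref{rank1}, the element $\eta$ is regular and
\begin{equation}\label{Ieta}
I(\eta)=\Li\big(M(x)^\chi y\big).
\end{equation}

\begin{rmk}
Without the sign $(-1)^{ar}$, the rank $r$ part of \eqref{Ieta} is $r^{-2}M((-1)^rx)^{r\chi}$. Stoppa \cite{stoppa} found this series on the Kontsevich-Soibelman side, as the partition function of the degenerate stability condition. Lemma \ref{flags} derives it directly from the sheaves.
\end{rmk}

\subsection{Proof of Theorem \ref{KS}}\label{end}
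Apply the Baker-Campbell-Hausdorff formula to \eqref{HN} and multiply by $1-q$. This turns commutators into the brackets $\{\,,\}$, and gives
\begin{equation}\label{BCH}
\eta=\sum_\mu\eta^\mu+\frac12\sum_{\mu<\mu'}\{\eta^\mu,\eta^{\mu'}\}+\cdots.
\end{equation}
We only need to know that the omitted terms are iterated brackets with universal rational coefficients.

In degree $(a,r)$, equation \eqref{BCH} says that $\eta^{a/r}$ differs from $\eta$ by a finite combination of brackets of graded pieces of the $\eta^\mu$, each of rank less than $r$. We know that $\eta$ is regular and that brackets preserve regularity. By induction on $r$, every $\eta^\mu$ is regular.

We may therefore apply $I$ to \eqref{BCH}. By Lemma \ref{poisson}, \eqref{def} and \eqref{Ieta},
\begin{equation}\label{BCH2}
\Li\big(M(x)^\chi y\big)=\sum_\mu D_\mu+\frac12\sum_{\mu<\mu'}\{D_\mu,D_{\mu'}\}+\cdots,
\end{equation}
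with the same coefficients. The map $D\mapsto\{D,\cdot\,\}$ is a homomorphism of Lie algebras, so the Baker-Campbell-Hausdorff formula turns \eqref{BCH2} into \eqref{goal}. \qed

\section{From sheaves to curves}\label{GW_sect}

\subsection{The orbifolds and their invariants}
We recall the definition of $N[P]$ from \cite[Section 5]{gps}. Let $a,r\ge1$ be coprime. The rays through $(-1,0)$, $(0,-1)$ and $(a,r)$ define the toric surface $\PP(a,r,1)$, with corresponding toric divisors $B_1$, $B_2$ and $B_{out}$. Let $\beta_h$ be the curve class which meets them in degrees $ha$, $hr$ and $h$.

Given orders $j_1,\dots,j_n$, choose $n$ distinct points of $B_1$ and one point of $B_2$, none of them fixed by the torus. At the $i$-th point of $B_1$ blow up the subscheme of $B_1$ of length $j_i$, and give the resulting $A_{j_i-1}$ singularity its smooth orbifold structure. Blow up the point of $B_2$ in the ordinary way. Call the exceptional curves $E_1,\dots,E_n$ and $E'$, and remove the three torus fixed points.

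For a graded partition $P$ with $|P|=ha$, consider genus zero relative stable maps to this open orbifold, in the class
\[
\beta_h-\sum_ip_i[E_i]-hr[E'],
\]
with contact of order $h$ at one unspecified point of $B_{out}$. Their moduli space is proper of virtual dimension zero \cite[Proposition 5.5]{gps}, and $N[P]$ is the degree of its virtual class.

\subsection{The commutator formula}
We use the following case of \cite[Theorem 5.6]{gps}.

\begin{thm}[Gross-Pandharipande-Siebert]\label{GPS}
Let $s_1,\dots,s_n,t$ be indeterminates, and put
\[
\sigma=\theta_{(1,0),\,\prod_i(1+s_ix^{j_i})},\qquad\tau=\theta_{(0,1),\,1+ty}.
\]
Then $\tau^{-1}\sigma\tau\sigma^{-1}=\prod^\to\theta_{(a,r),g_{a,r}}$, where the product is over coprime $a,r\ge1$ and
\[
\log g_{a,r}=\sum_{h\ge1}\sum_{|P|=ha}h\,N[P]\,s^P\,t^{hr}x^{ha}y^{hr}.
\]
\end{thm}

An ordered product of this kind determines its factors. Indeed, suppose that two families $(g_{a,r})$ and $(g'_{a,r})$ first differ in total degree $d$. Then the two images of $y$ differ in degree $d+1$ by the degree $d+1$ part of $y\sum a\,(g_{a,r}-g'_{a,r})$. This is nonzero, since different rays involve different monomials.

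Setting $s_i=0$ now shows that a centre with $p_i=0$ does not affect $N[P]$. So $N[P]$ makes sense for the infinite list of orders in \eqref{fact}. Each coefficient in $x,y$ is a polynomial in $t$ and finitely many of the $s_i$. Theorem \ref{GPS} therefore holds for that list too, and we may substitute numbers for the $s_i$ and $t$.

\subsection{Proof of Theorem \ref{main}}
Take the $s_i$ from \eqref{fact} and put $t=-1$. Then $\sigma=S$ and $\tau=T_{0,1}$, and $g_{a,r}$ is the left hand side of \eqref{GW}.

Every Poisson bracket is divisible by $x$, so setting $x=0$ in \eqref{BCH2} gives $D_0=\Li(y)$. Thus $\Phi_{D_0}=T_{0,1}$, and Theorem \ref{KS} becomes
\[
T_{0,1}^{-1}\,S\,T_{0,1}\,S^{-1}=\prod^\to_{\mu>0}\Phi_{D_\mu}.
\]
Write $\mu=a/r$ in lowest terms and put $z=x^ay^r$. By \eqref{flow} and \eqref{Dmu} we have $\Phi_{D_\mu}=\theta_{(a,r),f_{a,r}}$, where
\[
\log f_{a,r}=-zD_\mu'(z)=\sum_{h\ge1}h\,\Omega(ha,hr)\log\big(1-(-1)^{h^2ar}z^h\big).
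\]
So $f_{a,r}$ is the right hand side of \eqref{GW}. Uniqueness of the factors gives $g_{a,r}=f_{a,r}$. \qed

\begin{rmk}
Comparing the coefficients of $z^h$ in $\log f_{a,r}=\log g_{a,r}$ gives the correspondence one invariant at a time:
\[
\dt(ha,hr)=(-1)^{h^2ar+hr+1}\sum_{|P|=ha}s^PN[P].
\]
\end{rmk}

\section{Appendix}
Nothing in this appendix is used in the proofs.

\subsection{Rank two}
Write $M(x)^\chi=\sum m_ax^a$. The coefficient of $x^ay^2$ in \eqref{BCH2} gives
\[
\dt(a,2)=\frac14\sum_{i+j=a}m_im_j-\frac12\sum_{i+j=a,\ i<j}(j-i)\,m_im_j.
\]
Hence $\dt(1,2)=0$, $\dt(2,2)=-\frac54\chi$ and $\dt(3,2)=-\frac16(\chi^3+15\chi^2+20\chi)$. These agree with the values in \cite{stoppa,toda}.

\subsection{The corrections to the printed formula}
To first order in $t$, Theorem \ref{GPS} says that the invariants with $h=r=1$ satisfy
\[
1+\sum_{P\ne0}N[P]\,s^Px^{|P|}=\prod_i(1+s_ix^{j_i}).
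\]
Suppose that there are $jn$ centres of order $j$ for each $j$. Then $\sum_{|P|=1}N[P]=n$ and $\sum_{|P|=2}N[P]=\binom n2+2n$.

Now replace $s^P$ by $(-1)^{ha}$ in \eqref{GW}, as in \cite{stoppa}. For $n=\chi>0$ the coefficient of $xy$ would give $\Omega(1,1)=\chi$, whereas \eqref{rank1} gives $-\chi$. For $n=-\chi>0$ the coefficient of $x^2y$ would give $\Omega(2,1)=\binom n2+2n$, whereas \eqref{rank1} gives $\binom n2-2n$. So the weight has to be changed for either sign of $\chi$.

The factor $h$ in the exponent comes from the relation $\theta_{(ha,hr),f}=\theta_{(a,r),f^h}$, which is needed to write $T_{ha,hr}$ in terms of the primitive vector $(a,r)$.

\end{document}
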